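\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,euscript}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\T}{\mathrm T^*}
\newcommand{\U}{\mathrm U}
\newcommand{\Sy}{\mathrm S}
\newcommand{\V}{\mathrm V}
\newcommand{\sV}{\EuScript V}
\newcommand{\sD}{\EuScript D}
\newcommand{\sM}{\EuScript M}
\newcommand{\sZ}{\EuScript Z}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\title[A short proof of holonomicity]{A short proof that $(\g,\kk)$-modules\\ of finite type are holonomic}
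\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Notation and definitions}\label{Snot}

The ground field is $\mathbb C$. We fix a reductive Lie algebra $\g$ and a subalgebra $\kk$ which is reductive in $\g$. We write $G$ for the adjoint group of $\g$, $X$ for the variety of Borel subalgebras of $\g$, and $\phi:\T X\to\g^*$ for the moment map. Let $K$ be the least closed subgroup of $G$ whose Lie algebra contains the projection of $\kk$ to $[\g,\g]$. If $\g$ is semisimple and $\kk$ is algebraic, $K$ is just the connected subgroup with Lie algebra $\kk$.

\begin{definition}
A $\g$-module $M$ is a {\it $(\g,\kk)$-module} if it is a union of finite-dimensional $\kk$-submodules. It is {\it of finite type} if, moreover, $\dim\Hom_\kk(E,M)<\infty$ for every simple finite-dimensional $\kk$-module $E$.
\end{definition}

Let $\sD^\lambda$ be any sheaf of twisted differential operators on $X$, with its standard homomorphism $\U(\g)\to\Gamma(X,\sD^\lambda)$. On symbols this homomorphism induces $\phi^*:\Sy(\g)\to\mathbb C[\T X]$. The {\it localization}~\cite{BB} of a $\g$-module $M$ is $\Loc M:=\sD^\lambda\otimes_{\U(\g)}M$.

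The {\it associated variety} $\V(M)\subset\g^*$ of a finitely generated $\g$-module $M$ is the support of $\gr M$ for a good filtration. The {\it singular support} $\sV(\sM)\subset\T X$ of a coherent $\sD^\lambda$-module $\sM$ is defined in the same way. Its projection $\mathrm L(\sM)\subset X$ is the support of $\sM$.

\begin{definition}
A coherent $\sD^\lambda$-module $\sM$ is {\it holonomic} if $\dim\sV(\sM)\le\dim X$. (For $\sM\ne0$ this forces equality, see Theorem~\ref{TGab}.)
\end{definition}

The {\it null cone} $\mathrm N_K(\g^*)$ consists of all $x\in\g^*$ with $0\in\overline{Kx}$. Let $\kk^\bot\subset\g^*$ be the annihilator of $\kk$. We put
$$N:=\kk^\bot\cap\mathrm N_K(\g^*),\qquad\Lambda:=\phi^{-1}(N).$$

\section{Introduction and brief statements of results}\label{Sint}

Harish-Chandra modules and modules of the category $\EuScript O$ have holonomic localizations. In both cases the usual explanation is that a certain group has finitely many orbits on $X$. This explanation is not available for general $(\g,\kk)$-modules of finite type, studied by I.~Penkov, V.~Serganova and G.~Zuckerman~\cite{PSZ}. Nevertheless A.~Petukhov proved that they too are holonomic, and that their supports belong to a finite list \cite[Theorems 2.1--2.3 and 4.1]{P1}, \cite{P2}. We give a simpler proof of these results, which we now state.

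\begin{theorem}\label{THol}
If $M$ is a finitely generated (for instance, simple) $(\g,\kk)$-module of finite type, then $\Loc M$ is holonomic.
\end{theorem}

The geometric counterpart is as follows.

\begin{theorem}\label{TGeo}
For every nilpotent $G$-orbit $\sZ\subset\g^*$, the irreducible components of $\sZ\cap N$ are isotropic in $\sZ$.
\end{theorem}

Let $C$ run over the irreducible components of the varieties $\sZ\cap N$, for all nilpotent orbits $\sZ$. Denote by $\V^\cdot_{\g,\kk}$ the set of closures of these $C$, by $\sV^\cdot_{\g,\kk}$ the set of closures of the irreducible components of the varieties $\phi^{-1}(C)$, and by $\mathrm L^\cdot_{\g,\kk}$ the set of projections to $X$ of the elements of $\sV^\cdot_{\g,\kk}$. The three sets are finite and depend only on $(\g,\kk)$.

\begin{theorem}\label{TSup}
Let $M$ be a finitely generated $(\g,\kk)$-module of finite type.

a) Every irreducible component $A$ of $\V(M)$ belongs to $\V^\cdot_{\g,\kk}$ and satisfies $\dim A=\frac12\dim GA$. In particular, a simple $M$ is a holonomic $\g$-module in the sense of~\cite{P1}.

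b) Let $\sM$ be $\Loc M$ or any subquotient of it. Then the irreducible components of $\sV(\sM)$ belong to $\sV^\cdot_{\g,\kk}$, and those of $\mathrm L(\sM)$ belong to $\mathrm L^\cdot_{\g,\kk}$.
\end{theorem}

The proof in \cite{P1,P2} starts with Theorem~\ref{TGeo}. The Hilbert--Mumford criterion covers $N$ by finitely many pieces indexed by one-parameter subgroups of $K$. Each piece is realized as the moment image of a conormal bundle in an auxiliary partial flag variety, and isotropy is carried from there to the nilpotent orbits. To reach Theorem~\ref{THol} one must then go back to $\T X$. This step uses the comparison of $\V(M)$ with $\sV(\Loc M)$ from~\cite{BK}, and it needs a bound for the dimensions of the fibres of $\phi$ (cf.\ the appendix to~\cite{Lo}). D.~Timashev and V.~Zhgoon \cite[Proposition~5]{TZ} prove an analogue of Theorem~\ref{TGeo} for affine Hamiltonian varieties, again by means of one-parameter subgroups.

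Our argument uses only the definition of the null cone. Let $\alpha$ be the tautological one-form on $\T X$, and consider the pairs $(\xi,k\xi)$ with $k\in K$ and $\xi$ conormal to a $K$-orbit. The form $\pr_1^*\alpha-\pr_2^*\alpha$ vanishes on the set of these pairs, hence on its closure. For $\xi\in\Lambda$ this closure contains a pair $(\xi,\eta)$ with $\eta$ in the zero section, where $\alpha$ is zero. So $\alpha$ vanishes on $\Lambda$, and Theorem~\ref{THol} follows.

The Hilbert--Mumford criterion, the partial flag varieties, the result of~\cite{BK} and the dimensions of the fibres of $\phi$ are thus not needed. Theorem~\ref{TGeo} is obtained by pulling $\alpha$ back to $G$. Gabber's theorem is used, as in~\cite{P1}, for the lower bounds on dimensions in Theorem~\ref{TSup}. The other results of~\cite{P1}, on bounded modules and spherical flag varieties, are not discussed here.

Several ingredients are known. The set $N$ and the inclusion $\V(M)\subset N$ come from~\cite{P1}; we check the inclusion by a standard argument with symbols. Lemma~\ref{Lcl} is a form of \cite[Proposition~1.3.30]{CG}, and we include its proof. Intersecting an isotropic correspondence with the zero section and then projecting is a device used by V.~Ginzburg for the global nilpotent cone \cite[Lemmas 2 and 4]{Gi}, where the correspondence comes from reductions to a Borel subgroup. The step which we have not seen elsewhere is to take the closure of the graph of the action as the correspondence (Proposition~\ref{Pmain}).

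\section{Preliminaries}\label{Spre}

\subsection{Symplectic geometry}\label{SSsg}
Let an algebraic group $H$ act on a smooth variety $Y$. We identify $Y$ with the zero section of $\pi:\T Y\to Y$. The {\it tautological form} on $\T Y$ is given by $\alpha_\xi(v)=\xi(\pi_*v)$. It is $H$-invariant, it is zero at every point of $Y$, and $\mathrm d\alpha$ is the symplectic form of $\T Y$. The moment map is defined by $\phi_Y(\xi)(a)=\alpha_\xi(a\xi)$, where $a\xi$ is the value at $\xi$ of the vector field of $a\in\Lie H$.

Let $m:H\times\T Y\to\T Y$ be the action. A tangent vector at $(h,\xi)$ can be written as $(h_*a,v)$, where $h_*a$ is the left translate of $a\in\Lie H$. The map $m$ sends this vector to $h_*(a\xi+v)$. As $\alpha$ is invariant,
\begin{equation}\label{Eact}
(m^*\alpha)(h_*a,v)=\alpha_\xi(v)+\phi_Y(\xi)(a).
\end{equation}

For the flag variety we have $\T X=\{(\mathfrak b,x)\in X\times\g^*\mid x\in\mathfrak b^\bot\}$, and $\phi$ is the second projection. Hence $\phi$ is proper and $\phi^{-1}(0)=X$. The image of $\phi$ is the union of the nilpotent orbits, which are finite in number \cite[Ch.~3]{CG}. An orbit $\sZ\subset\g^*$ carries the invariant symplectic form $\omega_x(ax,bx)=x([a,b])$.

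\begin{definition}
A regular differential form $\beta$ on a smooth variety $P$ {\it vanishes on} a subset $Z\subset P$ if $s^*\beta=0$ for every morphism $s:S\to P$ with $S$ smooth and $s(S)\subset Z$.
\end{definition}

If $\beta$ vanishes on $Z$, then so does $\mathrm d\beta$.

\begin{lemma}\label{Lcl}
Let $f:P'\to P$ be a morphism of smooth varieties and $\beta$ a regular form on $P$. If $f^*\beta$ vanishes on a closed subset $Z\subset P'$, then $\beta$ vanishes on $\overline{f(Z)}$.
\end{lemma}

\begin{proof}
We write $A_{\rm sm}$ for the smooth locus of a variety $A$. Let $A\subset P$ be closed and irreducible. A dominant morphism $s:S\to A$ from a smooth irreducible variety is a submersion on a dense open set, so
\begin{equation}\label{Egen}
s^*\beta=0\quad\Longleftrightarrow\quad\beta|_{A_{\rm sm}}=0.
\end{equation}
It is therefore enough to show that $\beta|_{A_{\rm sm}}=0$ for every closed irreducible $A\subset\overline{f(Z)}$. Such an $A$ lies in the closure $B$ of the image of some irreducible component of $Z$. By the hypothesis and~\eqref{Egen}, $\beta|_{B_{\rm sm}}=0$, so we may assume $A\ne B$.

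Let $p:B'\to B$ be the normalization of the blow-up of $B$ along $A$. By~\eqref{Egen}, $p^*\beta$ is zero on $B'_{\rm sm}$. The set $p^{-1}(A)$ has pure codimension one and maps onto $A$. Choose an irreducible component $D$ of it which dominates $A$. Since $B'$ is normal, $D$ meets $B'_{\rm sm}$. Now apply~\eqref{Egen} to $p:D_{\rm sm}\cap B'_{\rm sm}\to A$.
\end{proof}

\subsection{The null cone}\label{SSnc}
The group $K$ is connected. By its minimality, $K$ and $\kk$ have the same stable subspaces in $\g$ and the same invariants in $\Sy(\g)$. So $\g$ is a faithful semisimple $K$-module, and $K$ is reductive. Invariants of a reductive group separate disjoint closed stable subsets~\cite{PV}. Consequently
\begin{equation}\label{Enull}
\text{$N$ is the zero set of $\kk$ and of all }\Sy^d(\g)^\kk,\ d>0.
\end{equation}

We also need the inclusion
\begin{equation}\label{Eperp}
N\subset(\Lie K)^\bot,
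\end{equation}
which is trivial if $\kk=\Lie K$. In general $[\Lie K,\Lie K]=[\kk,\kk]$ (see \cite[Ch.~3, \S3]{OV} or \cite[Section~4]{P3}), and the center of $\Lie K$ lies in $\g^\kk$. Hence $\Lie K\subset\kk+\g^\kk$, and \eqref{Eperp} follows from \eqref{Enull} with $d=1$.

\begin{remark}
In~\cite{P1} the group is attached to $\kk\cap[\g,\g]$ rather than to the projection of $\kk$. This makes no difference for semisimple $\g$. In general our group can be larger, which only strengthens Theorem~\ref{TGeo}, and it is the one required in Theorem~\ref{TSup}. For example, a Verma module over $\mathfrak{gl}_2$ has finite type over $\mathbb C\,\mathrm{diag}(1,0)$, although this subalgebra meets $\mathfrak{sl}_2$ trivially.
\end{remark}

\subsection{Associated varieties and singular supports}\label{SSav}

\begin{lemma}\label{Lsym}
If $M$ is a finitely generated $(\g,\kk)$-module of finite type, then $\V(M)\subset N$ and $\sV(\Loc M)\subset\Lambda$.
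\end{lemma}

\begin{proof}
Choose a finite-dimensional $\kk$-submodule $F$ which generates $M$. Induction on the length of $F$ shows that $\dim\Hom_\kk(F,M)<\infty$. Hence the sum $M_0$ of the images of all $\kk$-homomorphisms $F\to M$ is finite-dimensional. It contains $F$ and is stable under $\kk$ and $\U(\g)^\kk$. We equip $M$ and $\Loc M$ with the good filtrations generated by $M_0$ and $1\otimes M_0$.

Let $f\ne0$ be an element of $\kk$ or of $\Sy^d(\g)^\kk$ with $d>0$, and let $u\in\U(\g)$ be its symmetrization. Then $u$ preserves $M_0$, so $p(u)M_0=0$ for a monic polynomial $p$ of some degree $n>0$. The symbol of $p(u)$ is $f^n$. Therefore $f^n$ annihilates the generators of $\gr M$, and $\phi^*f^n$ annihilates the generators of $\gr\Loc M$. Thus $f$ is zero on $\V(M)$ and $\phi^*f$ is zero on $\sV(\Loc M)$. It remains to use~\eqref{Enull}.
\end{proof}

The next result is needed only for Theorem~\ref{TSup}.

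\begin{theorem}[O.~Gabber~\cite{Ga}]\label{TGab}
Let $\sM$ be a coherent $\sD^\lambda$-module and $M$ a finitely generated $\g$-module. Then the radical ideals defining $\sV(\sM)$ and $\V(M)$ are closed under the Poisson bracket.
\end{theorem}

So every irreducible component of $\sV(\sM)$ is coisotropic and has dimension at least $\dim X$. Similarly, let $x$ be a general point of an irreducible component $A$ of $\V(M)$. The annihilator of $\mathrm T_xA$ in $\g$ is isotropic for the form $x([\cdot,\cdot])$, whose rank is $\dim Gx$. This gives
\begin{equation}\label{Elow}
\dim A\ge\tfrac12\dim Gx.
\end{equation}

\section{Holonomicity of $(\g,\kk)$-modules of finite type}\label{SHol}

In the following proposition the group need not be reductive, and the variety need not be affine or complete.

\begin{proposition}\label{Pmain}
Let an algebraic group $H$ act on a smooth variety $Y$. Then $\alpha$ vanishes on the set
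$$\{\xi\in\T Y\mid\phi_Y(\xi)=0\text{ and }\overline{H\xi}\cap Y\ne\varnothing\}.$$
\end{proposition}

\begin{proof}
Put $Z:=\phi_Y^{-1}(0)$. Consider the morphism
$$f:H\times\T Y\to\T Y\times\T Y,\qquad(h,\xi)\mapsto(\xi,h\xi),$$
and the form $\beta:=\pr_1^*\alpha-\pr_2^*\alpha$ on its target. By~\eqref{Eact}, $f^*\beta$ is zero at every point of $H\times Z$. By Lemma~\ref{Lcl}, $\beta$ vanishes on
$$R:=\overline{\{(\xi,h\xi)\mid\xi\in Z,\ h\in H\}}.$$
At every point of $R_0:=R\cap(\T Y\times Y)$ the form $\pr_2^*\alpha$ is zero. Hence $\pr_1^*\alpha$ vanishes on $R_0$. By Lemma~\ref{Lcl} again, $\alpha$ vanishes on $\pr_1(R_0)$. Finally, if $\xi\in Z$ and $\eta\in\overline{H\xi}\cap Y$, then $(\xi,\eta)\in R_0$.
\end{proof}

\begin{corollary}\label{CLam}
The form $\alpha$ vanishes on $\Lambda$. In particular, $\Lambda$ is isotropic and $\dim\Lambda\le\dim X$.
\end{corollary}

\begin{proof}
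Let $\xi\in\Lambda$. By~\eqref{Eperp}, the moment map of $K$ is zero at $\xi$. Since $\phi$ is proper, $\phi(\overline{K\xi})$ is closed. It contains $K\phi(\xi)$, and therefore it contains $0$. So $\overline{K\xi}$ meets $\phi^{-1}(0)=X$, and Proposition~\ref{Pmain} applies with $H=K$ and $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THol}]
By Lemma~\ref{Lsym} and Corollary~\ref{CLam},
$$\dim\sV(\Loc M)\le\dim\Lambda\le\dim X.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TGeo}]
Choose $\xi\in\T X$ with $x:=\phi(\xi)\in\sZ$, and consider the orbit maps
$$s:G\to\T X,\quad g\mapsto g\xi,\qquad\qquad q=\phi\circ s:G\to\sZ,\quad g\mapsto gx.$$
By~\eqref{Eact}, $s^*\alpha$ is the left-invariant form on $G$ which equals $x$ on $\Lie G$. The Maurer--Cartan formula gives $\mathrm d(s^*\alpha)=-q^*\omega$.

Let $S$ be the smooth locus of an irreducible component of $\sZ\cap N$. Then $q^{-1}(S)$ is smooth and $s$ maps it into $\Lambda$. By Corollary~\ref{CLam}, $s^*\alpha$ restricts to zero on $q^{-1}(S)$, and hence so does $q^*\omega$. As $q^{-1}(S)\to S$ is a surjective submersion, $\omega|_S=0$.
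\end{proof}

\begin{proof}[Proof of Theorem~\ref{TSup}]
a) By Lemma~\ref{Lsym}, $A\subset N$. All points of $N$ are nilpotent, so $A\cap\sZ$ is open and dense in $A$ for some nilpotent orbit $\sZ$, and $\dim GA=\dim\sZ$. Let $C$ be an irreducible component of $\sZ\cap N$ which contains $A\cap\sZ$. By~\eqref{Elow} and Theorem~\ref{TGeo},
$$\tfrac12\dim\sZ\le\dim A\le\dim C\le\tfrac12\dim\sZ.$$
Hence $A=\overline C$ and $\dim A=\frac12\dim GA$.

b) We have $\sV(\sM)\subset\sV(\Loc M)\subset\Lambda$. An irreducible component of $\sV(\sM)$ has dimension at least $\dim X$, so by Corollary~\ref{CLam} it is an irreducible component of $\Lambda$. The variety $\Lambda$ is the union of the finitely many sets $\phi^{-1}(C)$ of Section~\ref{Sint}. Therefore each of its irreducible components belongs to $\sV^\cdot_{\g,\kk}$. Every irreducible component of $\mathrm L(\sM)$ is the projection of an irreducible component of $\sV(\sM)$, and so belongs to $\mathrm L^\cdot_{\g,\kk}$.
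\end{proof}

\end{document}
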